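\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\ve}{\mathbf}
\newcommand{\cc}{\mathcal}

\begin{document}

\title[A smaller exponent for narrow progressions]{A smaller exponent for narrow arithmetic progressions in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive density subset of the primes up to $N$ contains a $k$-term arithmetic progression with common difference at most $(\log N)^{L_k}$, where $L_k=(\frac34k+O(\log k))2^{k-3}$. For all large $k$ this improves the best previous exponent $k2^{k-3}+\varepsilon$, due to Shao. The new ingredient is a signed and weighted form of the density theorem for squares in the plane. It does the work of two applications of the Cauchy--Schwarz inequality, but uses fewer values of the prime majorant.
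\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT08} proved that a set of primes of positive relative density contains nontrivial $k$-term arithmetic progressions ($k$-APs) for every $k$. They transferred Szemer\'edi's theorem to a sparse pseudorandom set of almost primes, by an argument later simplified in \cite{CFZ15,Zhao14}.

How small can the common difference be made? Tao and Ziegler \cite{TZ15} showed that a power of $\log N$ suffices for primes up to $N$, and Shao \cite{Shao17} obtained the exponent $(k-1)2^{k-2}$. The best previous result is the following recent theorem, in which $\cc P$ is the set of primes and $[N]=\{1,\dots,N\}$.

\begin{theorem}[Shao \cite{Shao26}]\label{thm:shao}
Let $k\ge3$ and $\delta,\varepsilon>0$, and let $N$ be large in terms of these. Every $A\subset\cc P\cap[N]$ with $|A|\ge\delta N/\log N$ contains a $k$-AP with common difference $1\le d\ll_{k,\delta,\varepsilon}(\log N)^{k2^{k-3}+\varepsilon}$.
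\end{theorem}

We lower this exponent by a factor which tends to $3/4$ as $k\to\infty$.

\begin{theorem}[Narrow progressions in the primes]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge3$ and $\delta>0$, and let $N$ be large in terms of $k,\delta$. Every $A\subset\cc P\cap[N]$ with $|A|\ge\delta N/\log N$ contains a $k$-AP with common difference
\[
1\le d\le(\log N)^{L_k},\qquad L_k=\Big(\frac{3k}{4}+C\log k\Big)2^{k-3}.
\]
\end{theorem}

We view a sieve weight on a randomly placed short interval as a random function on $G=\Z/M\Z$, where $M$ is a prime tending to infinity. Write $\Ex$ for expectation over this randomness and $\E$ for averages over finite sets. A random function $\nu:G\to\R$ is a \emph{$(B,t)$-majorant} if
\begin{equation}\label{eq:maj}
0\le\nu\le P:=M^{1/(B+1)}\quad\text{and}\quad \Ex\prod_{x\in S}\nu(x)=1+o(1)
\end{equation}
uniformly over $S\subset G$ with $|S|\le t$. Put $\Lambda(f_1,\dots,f_k)=\E_{x,d\in G}\prod_{l=1}^kf_l(x+ld)$. Theorem \ref{thm:main} is a consequence of the next result.

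\begin{theorem}[Relative Szemer\'edi theorem]\label{thm:rel}
For each $k\ge3$ there are integers $B,t$ with $k\le B\le(\frac34k+O(\log k))2^{k-3}$ and $t\ge B$ such that the following holds. Let $\delta>0$ and let $\nu$ be a $(B,t)$-majorant. With probability $1-o(1)$, every $f$ with $0\le f\le\nu$ and $\E f\ge\delta$ satisfies $\Lambda(f,\dots,f)\ge c(k,\delta)>0$.
\end{theorem}

\begin{remark}[The exponent]
Tao and Ziegler \cite[Proposition 1]{TZ15} showed that no exponent below $k-1$ is possible, and conjectured that $k-1+o(1)$ is. We do not prove this conjecture, and our exponent is still exponential in $k$. We have not computed $C$. Thus Theorem \ref{thm:main} improves Theorem \ref{thm:shao} for all $k$ beyond an absolute constant, but gives nothing new for small $k$.
\end{remark}

In \cite{Shao17,Shao26} unknown functions are removed by the Cauchy--Schwarz inequality, and in \cite{Shao26} the last two are removed by a trace estimate. We keep that final step. Our gain comes from replacing most of the earlier steps by a recurrence theorem.

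\section{Outline of proof}\label{sec:outline}

\emph{Conventions.} The symbol $o(1)$ refers to $M\to\infty$, and fixed rational numbers are read modulo $M$. Functions are real valued, and are called $1$-bounded if their absolute value is at most $1$. Probability spaces carrying majorants are finite. We put $\nu^+=(\nu+1)/2$, which is a $(B,t)$-majorant if $\nu$ is.

The only arithmetic input is the following, proved in Section \ref{sec:sieve}.

\begin{proposition}[Prime majorant]\label{prop:sieve}
Fix $B,t\ge1$ and $\delta>0$, and let $A$ be as in Theorem \ref{thm:main} with $N\to\infty$. There are a prime $M\le(\log N)^{B+2}$ tending to infinity, a positive integer $W\le\log N$, a $(B,t)$-majorant $\nu$, a random integer $n_0$ and a random function $0\le f\le\nu$ such that $\Ex\,\E f\gg_t\delta$, and $f$ is supported on those $x\in[1,M/2]$ with $n_0+Wx\in A$.
\end{proposition}

If $t\ge B$ and $\ell_1,\dots,\ell_n$ are distinct affine functions on $G^m$ with $n\le B$, then
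\begin{equation}\label{eq:lf}
\Ex\,\E_{x\in G^m}\prod_{j=1}^n\nu(\ell_j(x))=1+o(1),
\end{equation}
uniformly in the $\ell_j$. Indeed, two of the values coincide for a proportion $O(1/M)$ of the $x$, and these $x$ contribute $O(P^B/M)=O(1/P)$. If the $\ell_j$ are nonconstant and $2n\le B$, then \eqref{eq:lf} for two copies of $x$ shows that the average over $x$ also has variance $o(1)$.

Define the dual functions $D_i((f_l)_{l\ne i})(x)=\E_d\prod_{l\ne i}f_l(x+(l-i)d)$. As in \cite{CFZ15,Shao26}, transference rests on one estimate.

\begin{proposition}[Main estimate]\label{prop:key}
For each $k\ge3$ there are integers $B,t$ with $5\cdot2^{k-3}\le B\le(\frac34k+O(\log k))2^{k-3}$ and $t\ge B$ such that, for every $(B,t)$-majorant $\nu$ and every $i\in[k]$,
\[
\Ex\sup_{|f_l|,|f_l'|\le\nu^+}\Big|\E\,(\nu-1)\,D_i((f_l)_{l\neq i})\,D_i((f_l')_{l\neq i})\Big|=o(1).
\]
\end{proposition}

Section \ref{sec:rel} deduces Theorem \ref{thm:rel} from this. To see where the saving arises, regard a $k$-AP as a point of the plane $G^2$, and its terms as $k$ linear forms. Two applications of Cauchy--Schwarz remove the functions attached to two of these forms, and replace the point by a parallelogram with independent side lengths. Each of the other forms takes four values on it. If we could tie the two side lengths together, then two further forms of our choice, subject to a cross-ratio condition, would be constant along the diagonals. They would take only three values. The next proposition permits this.

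Use coordinates $z=(p,q)$ on the plane, and put
\begin{gather*}
\gamma_1=(1,0),\quad\gamma_2=(0,1),\quad\gamma_3=(-1,0),\quad\gamma_4=(0,-1),\\
\phi_1=p-q,\quad\phi_2=p+q,\quad\phi_3=p,\quad\phi_4=q.
\end{gather*}
The kernels of the $\phi_j$ are the \emph{special lines}. They are the directions of the sides and diagonals of the square $\Gamma=\{\gamma_1,\dots,\gamma_4\}$. For each $M$, let $\mu:G^2\to[0,\infty)$ and $\nu_1,\dots,\nu_4:G\to[0,\infty)$ be given.

\begin{definition}[Systems]\label{def:sys}
A \emph{system} is a finite set $Z$ of linear maps $\Q^n\to\Q^2$, called \emph{points}, such that
\begin{enumerate}
\item the points have a common right inverse;
\item the image of the difference of two distinct points contains a special line.
\end{enumerate}
Its \emph{weights} are the functions $\mu\circ z$ for $z\in Z$, and $\nu_j\circ\ell$ for $1\le j\le4$ and $\ell\in\{\phi_j\circ z:z\in Z\}$. A form $\ell$ arising from several points gives only one weight. We call $(\mu,\nu_1,\dots,\nu_4)$ \emph{pseudorandom for $Z$} if the product of each subcollection of the weights has average $1+o(1)$ on $G^n$.
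\end{definition}

\begin{proposition}[Square lemma]\label{prop:sq}
There is a finite list $\mathfrak L$ of systems with the following property. Suppose that $(\mu,\nu_1,\dots,\nu_4)$ is pseudorandom for every system in $\mathfrak L$, and let $f:G^2\to[-1,1]$. Put
\[
w(z)=\mu(z)\prod_{j=1}^4\nu_j(\phi_j(z)),\qquad
w_h(z)=\prod_{\gamma\in\Gamma}\mu(z+h\gamma)\prod_{j=1}^4\prod_{c\in\phi_j(\Gamma)}\nu_j(\phi_j(z)+hc).
\]
If
\begin{equation}\label{eq:sqhyp}
\E_{h\in G}\sup_{|g|,|g'|\le1}\Big|\E_{z=(p,q)}\,w_h(z)g(p)g'(q)\prod_{\gamma\in\Gamma}f(z+h\gamma)\Big|=o(1),
\end{equation}
then $\E\,wf=o(1)$.
\end{proposition}

For trivial weights and $f\ge0$, this is the theorem that dense subsets of the plane contain many squares. The point here is that $f$ may change sign, and that the test functions $g,g'$ involve only the two diagonal directions. It is also essential that $\mathfrak L$ is absolute. We write $m_0\ge4$ for an upper bound for the number of points in its systems.

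Proposition \ref{prop:sq} is proved in Sections \ref{sec:box} and \ref{sec:sq}. In Section \ref{sec:exp} we apply it almost $k/2$ times, so that nearly every form gains the factor $3/4$ once. This gives Proposition \ref{prop:key}.

\begin{proof}[Deduction of Theorem \ref{thm:main}]
Take $B,t$ from Theorem \ref{thm:rel}, and $\nu,f$ from Proposition \ref{prop:sieve}. By \eqref{eq:lf}, $\E\nu$ has bounded second moment. So an event of probability $o(1)$ contributes $o(1)$ to $\Ex\,\E f$. Hence some outcome has both $\E f\gg_k\delta$ and $\Lambda(f,\dots,f)\gg_{k,\delta}1$.

The terms with $d=0$ contribute at most $P^k/M=o(1)$. A $k$-AP of $G$ lying in $[1,M/2]$ is a $k$-AP of integers. Thus $A$ contains a nontrivial $k$-AP with common difference at most $WM\le(\log N)^{B+3}$.
\end{proof}

\section{The prime majorant}\label{sec:sieve}

We prove Proposition \ref{prop:sieve} using the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK04}, in the following form. Given $\kappa$, a level $D=z^s$ with $s$ large in terms of $\kappa$ admits coefficients $\lambda_d^\pm\in[-1,1]$ with these properties. They are supported on squarefree $d\le D$ composed of primes below $z$, and $\lambda_1^\pm=1$. The sums $\sum_{d\mid n}\lambda_d^\pm$ bound from above and below the indicator that $n$ has no prime factor below $z$. Finally,
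\[
\sum_d\lambda_d^\pm g(d)=(1+O_\kappa(e^{-s}))\prod_{p<z}(1-g(p))
\]
for multiplicative $g$ with $0\le g(p)\le\min(\kappa/p,1/2)$.

Let $w=\frac12\log\log N$ and $W=\prod_{p\le w}p\le\log N$. Let $u=\sqrt{\log\log N}$ and $y=N^{1/u}$. Choose a prime $M$ between $\frac12(\log N)^{B+2}$ and $(\log N)^{B+2}$. Take $\lambda_d^+$ with $\kappa=1$, level $D=N^{1/(4t)}$ and $s$ a large constant. With $\sum'$ denoting a sum over $d$ having no prime factor below $y$, put
\[
\theta(m)={\sum_{d\mid m}}'\lambda_d^+\ge0,\qquad \sigma={\sum_d}'\frac{\lambda_d^+}{d}\asymp\frac1u,\qquad \rho=\prod_{w<p<y}\Big(1-\frac1p\Big).
\]
By Mertens' theorem, $\rho\sigma\asymp W/(\varphi(W)\log N)$. Let $\widetilde\nu(m)=\theta(m)/(\rho\sigma)$ if $m$ has no prime factor in $(w,y)$, and $\widetilde\nu(m)=0$ otherwise. For $m\le N^2$ we have $\theta(m)\le4^u$, so $\widetilde\nu(m)\le(\log N)^{1+o(1)}\le P$.

Choose $b\in[W]$ coprime to $W$ such that $A$ has at least $\delta N/(2\varphi(W)\log N)$ elements exceeding $N^{1/2}$ in the class $b\pmod W$. Let $n$ be uniform in $[\lfloor N/W\rfloor]$, and put $n_0=Wn+b$. For $x\in[M]$ set $\nu(x)=\widetilde\nu(n_0+Wx)$. Let $f(x)=1/(\rho\sigma)$ if $x\le M/2$ and $n_0+Wx$ is an element of $A$ exceeding $N^{1/2}$, and let $f(x)=0$ otherwise. Then $0\le f\le\nu$ and $\Ex\,\E f\gg_t\delta$.

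It remains to check the correlations in \eqref{eq:maj}. Let $x_1,\dots,x_r\in[M]$ be distinct, with $r\le t$, and let them occupy $\omega_p$ classes modulo $p$. The product of their differences has $O(w/\log w)$ prime factors exceeding $w$. Hence
\[
\prod_{w<p<y}\Big(1-\frac{\omega_p}{p}\Big)=\rho^r\exp\Big(O\Big(\frac1{\log w}\Big)\Big).
\]
Expand the $r$ factors $\theta$. Since $y>M$, the conditions $d_j\mid n_0+Wx_j$ are compatible only if the $d_j$ are pairwise coprime. They then confine $n$ to one class modulo $q=d_1\cdots d_r\le N^{1/4}$. Sift this class by the primes in $(w,y)$, with $\kappa=t$ and level $N^{1/4}$. The probability that $n$ lies in the class and survives is
\[
\frac{1+O(e^{-u/4})}{q}\prod_{w<p<y}\Big(1-\frac{\omega_p}{p}\Big),
\]
since the remainders in the count of such $n$ total $O(N^{1/3})$. Now $\sum'_{d\le D}1/d\ll u$, and the tuples which are not pairwise coprime contribute $O(u^r/y)$ to $\sum 1/q$. Therefore
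\[
\Ex\prod_{j=1}^r\nu(x_j)=(1+o(1))\,\sigma^{-r}\big(\sigma^r+O(u^re^{-u/4}+u^r/y)\big)=1+o(1).\qquad\qed
\]

\section{Determining the exponent}\label{sec:exp}

In this section we prove Proposition \ref{prop:key}, assuming the square lemma. Let $B$ be a positive integer to be chosen, and put
\[
m=2B(2B+3),\qquad t=2mB.
\]
Fix a $(B,t)$-majorant $\nu$ and $i\in[k]$. Write $\psi_l(x,d)=x+ld$ and $\beta=(\nu-1)/(\nu+1)$, so that $|\beta|\le1$ and $\beta\nu^+=(\nu-1)/2$.

A \emph{state} is a pair $(O,\ve n)$ with $O\subset[k]\setminus\{i\}$ and $\ve n=(n_1,\dots,n_k)$ a vector of positive integers. Put $|\ve n|=\sum_l n_l$. For a tuple $\ve A$ of sets $A_l\subset G$ with $|A_l|=n_l$, define
\begin{gather*}
w_{\ve A}(z)=\prod_{l=1}^k\prod_{a\in A_l}\nu^+(\psi_l(z)+a),\qquad
\beta_{\ve A}(z)=\prod_{a\in A_i}\beta(\psi_i(z)+a),\\
Q(O,\ve A)=\sup_{|g_l|\le1}\Big|\E_{z\in G^2}\,w_{\ve A}(z)\beta_{\ve A}(z)\prod_{l\in O}g_l(\psi_l(z))\Big|.
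\end{gather*}
The state is \emph{negligible} if $\Ex\,Q(O,\ve A)=o(1)$ uniformly in $\ve A$.

\subsection{Removing one or two functions}

\begin{lemma}[Cauchy--Schwarz step]\label{lem:cs}
Let $j\in O$. Put $n_j'=n_j$, and $n_l'=2n_l$ for $l\ne j$. If $|\ve n'|\le B$ and $(O\setminus\{j\},\ve n')$ is negligible, then so is $(O,\ve n)$.
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz over the lines on which $\psi_j$ is constant. Put $A_l^h=A_l+\{0,(l-j)h\}$. For all but $O(1)$ values of $h$, we have $|A_l^h|=n_l'$ for every $l$. Restricting the average below to these $h$, we obtain
\[
Q(O,\ve A)^2\le\Big(\E_y\prod_{a\in A_j}\nu^+(y+a)\Big)\Big(\E_hQ(O\setminus\{j\},\ve A^h)+O(P^B/M)\Big).
\]
The first factor has expectation $1+o(1)$, and the second has expectation $o(1)$. Another application of Cauchy--Schwarz gives $\Ex\,Q(O,\ve A)=o(1)$.
\end{proof}

Call the pairs $\{j,j'\}$, $\{l,l'\}$ \emph{harmonic} if there are rational linear coordinates $(p,q)$ on the plane in which $\psi_j,\psi_{j'},\psi_l,\psi_{l'}$ are nonzero multiples of $\phi_1,\phi_2,\phi_3,\phi_4$ respectively.

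\begin{lemma}[Square step]\label{lem:step}
Let $\{j,j'\},\{l,l'\}\subset O$ be harmonic. Obtain $\ve n'$ from $\ve n$ by multiplying $n_j,n_{j'}$ by $2$, multiplying $n_l,n_{l'}$ by $3$, and multiplying the other entries by $4$. If $2m_0|\ve n|\le B$ and $(O\setminus\{j,j'\},\ve n')$ is negligible, then so is $(O,\ve n)$.
\end{lemma}

\begin{proof}
Fix $\ve A$ for each $M$, and use the coordinates $(p,q)$. Write $w_{\ve A}=\mu\prod_{s=1}^4\nu_s\circ\phi_s$. Here $\nu_1,\dots,\nu_4$ collect the factors with indices $j,j',l,l'$, and $\mu$ collects the rest.

For a system in $\mathfrak L$, the product of all weights is a product of values of $\nu^+$ at no more than $m_0|\ve n|$ nonconstant affine functions. These functions are distinct. By Definition \ref{def:sys}(1), different indices give different linear parts. By Definition \ref{def:sys}(2), an index outside $\{j,j',l,l'\}$ gives different linear parts at different points. For the four remaining indices, repeated forms are counted only once. So \eqref{eq:lf} and Chebyshev's inequality show that $(\mu,\nu_1,\dots,\nu_4)$ is pseudorandom for $\mathfrak L$ with probability $1-o(1)$.

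Choose $g_s:G\to\{\pm1\}$, for $s\in O$, attaining $Q(O,\ve A)$. Put $f=\beta_{\ve A}\prod_{s\in O}g_s\circ\psi_s$, so that $Q(O,\ve A)=|\E\,wf|$. In $\prod_{\gamma\in\Gamma}f(z+h\gamma)$ the functions $g_j,g_{j'}$ cancel, because $\phi_1$ and $\phi_2$ take each of their values twice on $\Gamma$.

For all but $O(1)$ values of $h$, the sets $A_s^h=A_s+h\psi_s(\Gamma)$ have sizes $n_s'$. For these $h$, the supremum in \eqref{eq:sqhyp} is at most $Q(O\setminus\{j,j'\},\ve A^h)$. The other $h$ contribute $O(P^B/M)$. By Markov's inequality, \eqref{eq:sqhyp} holds with probability $1-o(1)$.

Proposition \ref{prop:sq} now gives $Q(O,\ve A)=o(1)$ with probability $1-o(1)$. The exceptional event is harmless, since $Q(O,\ve A)\le\E\,w_{\ve A}$ has bounded second moment.
\end{proof}

\subsection{The last two functions}

Here we use Shao's trace argument \cite{Shao26}, with a cruder count that suffices for us.

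\begin{lemma}\label{lem:trace}
If $|O|=2$ and $|\ve n|\le B$, then $(O,\ve n)$ is negligible.
\end{lemma}

\begin{proof}
Let $O=\{a,b\}$, and take $y=\psi_a$ and $y'=\psi_b$ as coordinates. The other forms become $\lambda_ly+(1-\lambda_l)y'$, with distinct $\lambda_l\notin\{0,1\}$. Write $w_{\ve A}\beta_{\ve A}=w_a(y)K(y,y')w_b(y')$, where $w_a,w_b$ collect the factors with indices $a,b$.

Bounding the operator norm of the kernel $w_a^{1/2}Kw_b^{1/2}$ by a trace gives $Q(O,\ve A)\le(\E w_a\,\E w_b)^{1/2}T^{1/(2m)}$, where
\[
T=\E_{y_1,\dots,y_{2m}}\prod_{s=1}^m w_a(y_{2s-1})w_b(y_{2s})K(y_{2s-1},y_{2s})K(y_{2s+1},y_{2s})\ge0
\]
and $y_{2m+1}=y_1$. Since $\Ex(\E w_a\,\E w_b)=O(1)$, it suffices to prove $\Ex\,T=o(1)$.

The product involves at most $t$ affine forms, attached to the vertices and edges of a $2m$-cycle. If they take distinct values, its expectation is $o(1)$ by \eqref{eq:maj}, because some factors equal $(\nu-1)/2$. In general the expectation is $O(P^e)$, where $e$ is the number of repetitions, that is, the number of forms minus the number of values. We must bound the contribution of $e\ge1$.

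Reveal the variables in cyclic order, ending at any chosen vertex. Each step but the last determines at most $B$ new forms. They have nonzero slopes in the new variable, and two of them with equal slopes differ by a nonzero constant. So only $O(1)$ values of that variable create a repetition. Call the step \emph{bad} if this happens. Each bad step costs a factor $O(P^B/M)=O(1/P)$. The last step creates at most $2B$ repetitions.

If some variable occurs in no form with a repeated value, reveal it last. There is then at least one bad step, so these tuples contribute $O(1/P)$. Otherwise at least $m$ forms have repeated values, so $e\ge m/2$. There are then at least $m/(2B)-2=2B+1$ bad steps, and the contribution is again $O(1/P)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

The identities
\[
2\psi_1=3\psi_3-\psi_7,\quad 4\psi_4=3\psi_3+\psi_7,\qquad
\psi_3=2\psi_6-\psi_9,\quad 3\psi_7=2\psi_6+\psi_9
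\]
are preserved by affine changes of the indices. So consecutive pairs are harmonic in the sequence
\[
\{1,4\},\ \{3,7\},\ \{6,9\},\ \{8,12\},\ \dots,\ \{5s+1,5s+4\},\ \{5s+3,5s+7\},\ \dots
\]
and in each of its dilates by $5^e$, $e\ge0$. All these pairs are disjoint, and they cover every positive integer except the numbers $2\cdot5^e$.

Keep only the pairs contained in $[k]\setminus\{i\}$. There are $k/2-O(\log k)$ of them, forming $O(\log k)$ runs of consecutive pairs. Going through a run in order, we can remove each pair but the last by a square step, with the next pair as $\{l,l'\}$. No index plays the role of $l$ or $l'$ twice.

Thus, for a large absolute constant $C_0$, we can schedule
\[
R=\max(0,\lfloor k/2-C_0\log k\rfloor)
\]
square steps. We may also assume that $2R\le k-3$, and that $m_04^R\le2^{k-4}$ if $R>0$. Put
\[
B=\Big(k+2-\frac R2\Big)2^{k-3}.
\]
This satisfies the bounds stated in Proposition \ref{prop:key}.

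Start from $O=[k]\setminus\{i\}$, with $n_i=1$ and $n_l=2$ for $l\ne i$. Perform the $R$ square steps. Before each of them,
\[
2m_0|\ve n|\le 2m_0\cdot 2k4^{R-1}\le k2^{k-4}\le B.
\]
Then perform Cauchy--Schwarz steps until $|O|=2$.

If the factors $3$ in Lemma \ref{lem:step} were $4$, the final vector would have $k-2$ entries equal to $2^{k-3}$ and two equal to $2^{k-2}$. In fact $2R$ of its entries are smaller by a factor $3/4$. So $|\ve n|\le B$ at the end, and hence throughout. By Lemmas \ref{lem:cs}--\ref{lem:trace}, the initial state is negligible.

Finally, expand the two dual functions with common differences $d$ and $d+h$. For fixed $h\ne0$, the resulting average is at most $2Q([k]\setminus\{i\},\ve A)$ in absolute value, with $A_l=\{0,(l-i)h\}$. The value $h=0$ contributes $O(P^B/M)$. \qed

\section{Box norms on weighted spaces}\label{sec:box}

This section prepares for the square lemma. The relation between box norms and joins of invariant $\sigma$-algebras is a weighted version of that in Host's magic systems \cite{Host09}. The removal of weights follows the densification idea of \cite{CFZ15}.

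A \emph{space} $X$ is a system together with a subcollection of its weights. Write $w_X$ for their product, and $\langle f\rangle_X=\E fw_X$. A vector $v\in\Q^n$ is \emph{special} if $z(v)$ lies on a special line for every point $z$, the value zero being allowed. A function is \emph{$v$-invariant} if it is unchanged by translation by multiples of $v$. For a weight we mean by this that its defining linear map annihilates $v$.

For special vectors $\ve v=(v_1,\dots,v_r)$ and $\epsilon\in\{0,1\}^r$, put $x^\epsilon=x+\sum_j\epsilon_jt_jv_j$. Let $X[\ve v]$ be the space in the variables $(x,t_1,\dots,t_r)$ whose points and weights are the distinct pullbacks of those of $X$ under the maps $x^\epsilon$.

This is again a system. Indeed, the image of $z(x^\epsilon)-z'(x^{\epsilon'})$ contains that of $z-z'$, and for $z=z'$ it is spanned by some of the $z(v_j)$. The vectors $(0,\ve e_j)$ and $(v_j,-\ve e_j)$ are special in $X[\ve v]$, as is $(u,0)$ for special $u$. Put
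\[
[f]_{\ve v}=\Big\langle\prod_\epsilon f(x^\epsilon)\Big\rangle_{X[\ve v]}\ge0.
\]

We shall start from the two spaces of Section \ref{sec:sq} and perform this construction finitely many times, in a way that does not depend on $M$, on the functions, or on any accuracy parameter. We take $\mathfrak L$ to be the list of systems that occur. Thus all systems below are pseudorandom.

\subsection{Deleting weights}

Suppose that $U_j$ is $1$-bounded and $v_j$-invariant for each $j$. Apply Cauchy--Schwarz $r$ times, each time keeping the invariant weights outside the square. This gives, for any $f$,
\begin{equation}\label{eq:gcs}
\Big|\Big\langle f\prod_{j=1}^rU_j\Big\rangle_X\Big|^{2^r}\le(1+o(1))[f]_{\ve v}.
\end{equation}

\begin{lemma}\label{lem:drop}
Let the $U_j$ be as above, and let $\omega$ be a weight of $X$ which is invariant under none of the $v_j$. Deleting $\omega$ changes $\langle\prod_jU_j\rangle_X$ by $o(1)$.
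\end{lemma}

\begin{proof}
Apply \eqref{eq:gcs} to $f=\omega-1$ on the space without $\omega$. The $2^r$ pullbacks of $\omega$ are distinct, so $[\omega-1]_{\ve v}=o(1)$ by pseudorandomness.
\end{proof}

We note two consequences for $1$-bounded $f$.

First, let $f$ be $u$-invariant, with $u$ special. Deleting all weights which are not $u$-invariant changes $\langle f\rangle_X$ and $[f]_{\ve v}$ by $o(1)$. So, up to $o(1)$, the quantity $[f]_{\ve v}$ depends only on the lines spanned by the $v_j$ modulo $u$.

Second, call a linear surjection $\pi:Y\to X$ a \emph{projection} if the points and weights of $X$ pull back to points and weights of $Y$, and each other weight of $Y$ fails to be invariant under some special vector in $\ker\pi$. Each map $x^\epsilon:X[\ve v]\to X$ is a projection. Deleting those other weights gives, for special $u_1,\dots,u_r$ in $Y$,
\begin{equation}\label{eq:proj}
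\langle f\circ\pi\rangle_Y=\langle f\rangle_X+o(1),\qquad [f\circ\pi]_{u_1,\dots,u_r}=[f]_{\pi u_1,\dots,\pi u_r}+o(1).
\end{equation}

\begin{lemma}[Converse to \eqref{eq:gcs}]\label{lem:inv}
Let $v_1,\dots,v_r$ be linearly independent special vectors, and let $f$ be $1$-bounded. If $[f]_{\ve v}\gg1$ along a sequence of $M$, then there are $1$-bounded $v_j$-invariant $U_j$ with $\langle f\prod_jU_j\rangle_X\gg1$ along that sequence.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, write $w_X=w'w''$, where $w'$ is the product of the $v_1$-invariant weights. Let $D,D_0$ be the averages of $fw'',w''$ along $v_1$. Then $|D|\le D_0$ and $\E\,w'(D_0-1)^2=o(1)$. Hence
\[
[f]_{v_1}=\E\,w'D^2\le\E\,w'|D|+o(1)=\langle f\operatorname{sgn}D\rangle_X+o(1).
\]

Let $r>1$. On $Y=X[v_1]$, with variables $(x,t)$, put $u_0=(0,1)$, $u_1=(v_1,-1)$, and $u_j=(v_j,0)$ for $j\ge2$. Apply the induction hypothesis to $f(x)f(x+tv_1)$ and $u_2,\dots,u_r$, and take $U_1=f(x+tv_1)$. This yields
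\begin{equation}\label{eq:corr}
\Big\langle f(x)\prod_{j=1}^rU_j\Big\rangle_Y\gg1\quad\text{for some $1$-bounded $u_j$-invariant $U_j$.}
\end{equation}

We now delete the weights depending on $t$. Let $\omega$ be one of them, and let $S$ be the set of $j\in[r]$ for which $\omega$ is $u_j$-invariant. Note that $1\in S$.

Suppose that $|S|<r$. Put $f'=f(x)\prod_{j\notin S}U_j$ and $\ve u=(u_j)_{j\in S}$. By \eqref{eq:gcs}, $[f']_{\ve u}\gg1$. The weight $\omega$ occurs once in $Y[\ve u]$. The integrand of $[f']_{\ve u}$ is a product of functions, each invariant under some $(u_j,0)$ with $j=0$ or $j\notin S$, and $\omega$ is invariant under none of these. By Lemma \ref{lem:drop}, we still have $[f']_{\ve u}\gg1$ after deleting $\omega$. The induction hypothesis supplies new $U_j$ for $j\in S$. So \eqref{eq:corr} persists without $\omega$.

After repeating this, each remaining weight depending on $t$ is invariant under all of $u_1,\dots,u_r$. Choose coordinates $x=(x_1,\dots,x_r,x_*)$ in which $v_j$ is the $x_j$-direction, and put $y=x_1+t$. Those weights depend only on $(x_*,y)$, and $U_j(x,y)$ does not depend on $x_j$.

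For each $x_*$, choose $y(x_*)$ maximizing $\E_{x_1,\dots,x_r}fw_X\prod_jU_j$. Replacing $U_j(x,y)$ by $U_j(x,y(x_*))$ does not decrease the left side of \eqref{eq:corr}. The integrand is now $u_0$-invariant, so Lemma \ref{lem:drop} deletes the remaining weights depending on $t$.
\end{proof}

\subsection{Passing to the limit}

Fix a nonprincipal ultrafilter on the values of $M$. Each space $X$ gives a Loeb probability space, also written $X$, on which the limit of a sequence $f$ of $1$-bounded functions has integral $\lim\langle f\rangle_X$ (see, for example, \cite{ES12}).

Let $\cc I(v)$ be the $\sigma$-algebra generated by limits of $v$-invariant sets. Every bounded $\cc I(v)$-measurable function is almost everywhere the limit of a bounded sequence of $v$-invariant functions. Put $\cc B(\ve v)=\bigvee_j\cc I(v_j)$.

We work modulo null sets, and all functions on these spaces are bounded. We write $f\in\cc A$ if $f$ is $\cc A$-measurable, and $f\perp\cc A$ if $\E(f|\cc A)=0$.

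By \eqref{eq:proj}, projections preserve measure. So $[f]_{\ve v}$ is defined for functions on the limit space. For linearly independent special vectors, \eqref{eq:gcs} and Lemma \ref{lem:inv} give
\begin{equation}\label{eq:null}
[f]_{\ve v}=0\iff f\perp\cc B(\ve v).
\end{equation}

\begin{lemma}\label{lem:alg}
Let $v_1,\dots,v_r$ be linearly independent special vectors of $X$.
\begin{enumerate}
\item Let $\pi:Y\to X$ be a projection, and let $u_j$ be special with $\pi u_j=v_j$. If $f\perp\cc B(\ve v)$, then $f\circ\pi\perp\cc B(\ve u)$.
\item Let $u$ be special and $\cc C=\cc B(\ve v)\cap\cc I(u)$. Then $\E(f|\cc B(\ve v))=\E(f|\cc C)$ for $f\in\cc I(u)$. Moreover, $\cc C$ depends only on the lines spanned by the $v_j$ modulo $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:null}, \eqref{eq:proj} and \eqref{eq:gcs}.

For (2), let $f\in\cc I(u)$, and let $F$ be the conditional expectation of $\prod_{\epsilon\ne0}f(x^\epsilon)$ given $x$, taken on $X[\ve v]$. This product is $(u,0)$-invariant, and each of its factors is invariant under some $(v_j,-\ve e_j)$. By (1), $F$ is orthogonal to all $f'\perp\cc I(u)$ and to all $f'\perp\cc B(\ve v)$. So $F\in\cc C$.

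Consequently $f\perp\cc C$ implies $[f]_{\ve v}=\int fF=0$, and so $f\perp\cc B(\ve v)$. This proves the first assertion. It also shows that $\cc C$ is determined by $\{f\in\cc I(u):[f]_{\ve v}=0\}$, and this set depends only on the lines modulo $u$.
\end{proof}

\section{Proof of the square lemma}\label{sec:sq}

We lift squares to tetrahedra, as Solymosi \cite{Sol04} did for the unsigned problem. In the lift, parallel sides of the square give different $\sigma$-algebras, so a signed count has no evident positivity. This is the difficulty with linearly dependent directions studied by Austin \cite{Aus15}. We avoid a structure theorem by showing that multipliers in the diagonal directions cut these $\sigma$-algebras down to ones that can be compared.

Suppose that Proposition \ref{prop:sq} fails. Changing the sign of $f$ if necessary, we may choose the ultrafilter so that $\delta:=\lim\E\,wf>0$.

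\subsection{The lifted spaces}

Let $X$ be the hyperplane $s_1+s_2+s_3+s_4=0$, with the single point $z(s)=\sum_as_a\gamma_a$ and all its weights. We regard $f$ as the function $f\circ z$ on $X$, so that $\int f=\delta$.

For $s\in G^4$, put $h=\sum_as_a$ and $\pi_a(s)=s-h\ve e_a$. Let $Y$ be the space in four variables with points $z\circ\pi_a=z-h\gamma_a$ and all their weights. Then $w_Y=w_h(z)$, the $\ve e_a$ are special, and each $\pi_a:Y\to X$ is a projection. The vectors
\[
v_{ab}=\ve e_a-\ve e_b,\qquad \ve r=\ve e_1-\ve e_2+\ve e_3-\ve e_4
\]
are special in both spaces. Since $z(\ve r)=0$, we have $f\in\cc I(\ve r)$.

Call the six pairs $e=ab$ \emph{edges}. Those other than the \emph{diagonals} $13,24$ are \emph{sides}. Let $\cc E_c$ be the $\sigma$-algebra on $X$ generated by limits of sets depending only on $s_c$. For $\{a,b,c,d\}=\{1,2,3,4\}$, define on $X$
\[
\cc F_{ab}=\cc I(v_{ab}),\qquad \cc F_{ab}^-=\cc E_c\vee\cc E_d,\qquad \cc C_a=\bigvee_{e\ni a}\cc F_e,\qquad \cc S=\cc F_{13}\vee\cc F_{24}.
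\]
A function $u\in\cc F_{ab}$ depends only on $(s_c,s_d)$, so $u\circ\pi_a=u\circ\pi_b$. We denote this function on $Y$ by $\widetilde u$. Note that $\cc F_e^-\subset\cc F_e\cap\cc S$. Put
\[
I(f_1,f_2,f_3,f_4)=\int_Y\prod_{a=1}^4f_a\circ\pi_a.
\]

Call a function \emph{split} if it is the product of a function in $\cc F_{13}$ and one in $\cc F_{24}$. In the coordinates $(p,q,h,s_1+s_3)$ on $Y$, the vectors $v_{13},v_{24}$ are the $p$- and $q$-directions. Thus \eqref{eq:sqhyp} implies
\begin{equation}\label{eq:van}
I(fg_1,fg_2,fg_3,fg_4)=0\quad\text{for all split $g_a$.}
\end{equation}

\begin{lemma}\label{lem:ind}
Let $\cc F_e^-\subset\cc A_e\subset\cc F_e$ be $\sigma$-algebras, and put $\cc A_a=\bigvee_{e\ni a}\cc A_e$.
\begin{enumerate}
\item $I(f_1,\dots,f_4)$ is unchanged if $f_a$ is replaced by $\E(f_a|\cc C_a)$.
\item For $u_e\in\cc F_e$ we have $\E(\prod_{e\ni a}u_e|\cc A_a)=\prod_{e\ni a}\E(u_e|\cc A_e)$. Also, $\int_Y\prod_e\widetilde u_e$ is unchanged if any $u_e$ is replaced by $\E(u_e|\cc A_e)$.
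\item If $f_b\in\cc A_b$ for all $b\ne a$, then $I(f_1,\dots,f_4)$ is unchanged if $f_a$ is replaced by $\E(f_a|\cc A_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f_b\circ\pi_b$ is $\ve e_b$-invariant and $\pi_a\ve e_b=v_{ba}$, part (1) follows from Lemma \ref{lem:alg}(1).

Let $u\in\cc F_{ab}$ with $u\perp\cc F_{ab}^-$. We claim that $[u]_{v_{ac},v_{ad}}=0$. Otherwise, delete the weights which are not $v_{ab}$-invariant and apply Lemma \ref{lem:inv}. Then $u$ correlates with a product $U(s_b,s_d)U'(s_b,s_c)$. Neither $u$ nor the remaining weight depends on $s_b$, so fixing $s_b$ contradicts $u\perp\cc F_{ab}^-$.

Hence $u\perp\cc F_{ac}\vee\cc F_{ad}$ on $X$, and $\widetilde u\perp\cc B(\ve e_c,\ve e_d)$ on $Y$. Every edge other than $ab$ contains $c$ or $d$, so (2) follows. For (3), use (1) and linearity to reduce to the case where each of the four functions is a product of edge functions, and apply (2).
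\end{proof}

The next lemma is a weighted tetrahedron removal lemma (compare \cite{CMT18}). We include the short proof, which follows Tao \cite{Tao07} and Austin \cite{Aus11}.

\begin{lemma}\label{lem:rem}
If $E_a\in\cc C_a$ and $\bigcap_aE_a$ has positive measure, then $I(1_{E_1},\dots,1_{E_4})>0$.
\end{lemma}

\begin{proof}
Let $\cc A_e$ be generated by $\cc F_e^-$ and a finite partition in $\cc F_e$. Put $B_a=\{\E(1_{E_a}|\cc A_a)>0.9\}$. For fine enough partitions, $\bigcap_aB_a$ has positive measure. By Lemma \ref{lem:ind}(3) and the union bound,
\[
I(1_{E_1},\dots,1_{E_4})\ge0.6\,I(1_{B_1},\dots,1_{B_4}).
\]

Choose cells $P_e$ of the partitions such that $\bigcap_eP_e\cap\bigcap_aB_a$ has positive measure. On $\bigcap_{e\ni a}P_e$, the set $B_a$ agrees with a set $D_a\in\bigvee_{b\ne a}\cc E_b$. Let $D_a'$ be the part of $D_a$ on which $\E(1_{P_e}|\cc F_e^-)>0$ for all $e\ni a$. Then $D_a'\in\bigvee_{b\ne a}\cc E_b$, and $\bigcap_aD_a'$ has positive measure. By Lemma \ref{lem:ind}(2), it suffices to show that $I(1_{D_1'},\dots,1_{D_4'})>0$.

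Approximating again by finite partitions, we find sets $Q_b\in\cc E_b$ of positive measure such that each $D_a'$ has relative measure above $0.9$ in $\bigcap_{b\ne a}Q_b$. Each weight of $Y$ depends on at least two of the $s_b$. So Lemma \ref{lem:drop} shows that $s_1,\dots,s_4$ are independent on $Y$. Hence $\bigcap_a\pi_a^{-1}D_a'$ has relative measure at least $0.6$ in $Q_1\times\dots\times Q_4$.
\end{proof}

\subsection{Restricting the edge algebras}

Define
\[
\cc T=\cc B(\ve r,v_{13},v_{24})=\cc I(\ve r)\vee\cc S,\qquad \cc Z_e=\cc F_e\cap\cc T,\qquad \cc G_a=\bigvee_{e\ni a}\cc Z_e.
\]
Then $\cc F_e^-\subset\cc Z_e\subset\cc F_e$, with $\cc Z_e=\cc F_e$ for the diagonals. These definitions respect the symmetries of the square, which we use freely.

\begin{lemma}[Parallel sides]\label{lem:par}
We have
\[
\cc V:=\cc Z_{12}\vee\cc S=\cc Z_{34}\vee\cc S,\qquad \cc H:=\cc Z_{23}\vee\cc S=\cc Z_{14}\vee\cc S.
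\]
If $u\in\cc Z_{12}$, then $\E(u|\cc H)\in\cc Z_{12}$. The $\sigma$-algebras $\cc V,\cc H$ are conditionally independent over $\cc K:=\cc V\cap\cc H$.
\end{lemma}

\begin{proof}
For $u\in\cc F_e$ and $g\in\cc S$, Lemma \ref{lem:alg}(2) gives $\E(ug|\cc T)=\E(u|\cc Z_e)g$. Testing against such products shows that
\begin{equation}\label{eq:T}
\E(F|\cc F_e\vee\cc S)=\E(F|\cc Z_e\vee\cc S)\quad\text{for all }F\in\cc T.
\end{equation}

The vectors $v_{34},v_{13},v_{24}$ are independent, and $v_{34}\equiv\ve r$ modulo $v_{12}$. So $\cc Z_{12}\subset\cc F_{34}\vee\cc S$ by Lemma \ref{lem:alg}(2). Then \eqref{eq:T} gives $\cc Z_{12}\subset\cc Z_{34}\vee\cc S$. The displayed equalities follow by symmetry.

Let $u\in\cc Z_{12}$. By \eqref{eq:T}, $\E(u|\cc H)=\E(u|\cc B(v_{23},v_{13},v_{24}))$. The left side lies in $\cc T$. The right side lies in $\cc F_{12}$ by Lemma \ref{lem:alg}(2). This proves the second assertion. It follows that $\E(\cdot|\cc H)$ maps $\cc V$-measurable functions to $\cc K$-measurable functions, which is the third.
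\end{proof}

\begin{lemma}[Choice of multipliers]\label{lem:mult}
For each $a$ and each split $g$, there is a split $\bar g$ such that
\[
\E(Fg|\cc G_a)=\E(F\bar g|\cc C_a)\quad\text{for all }F\in\cc I(\ve r).
\]
\end{lemma}

\begin{proof}
Take $a=1$. Put $\cc A=\cc B(\ve r,v_{13},v_{14})$ and $\cc A'=\cc B(\ve r,v_{13},v_{12})$. Both triples are linearly independent. Since $v_{12}+v_{24}=v_{14}$, Lemma \ref{lem:alg}(2) gives
\[
\cc A\cap\cc F_{12}=\cc Z_{12},\qquad \cc A'\cap\cc F_{14}=\cc Z_{14},\qquad \cc A\cap\cc F_{24}=\cc A'\cap\cc F_{24}.
\]

Write $g=g_{13}g_{24}$ with $g_e\in\cc F_e$, and put $\bar g=\E(g|\cc A)=g_{13}\E(g_{24}|\cc A)$. By the same lemma, $\bar g$ is split and lies in $\cc A\cap\cc A'$. Since $\cc I(\ve r)\vee\cc G_1\subset\cc A$, we have $\E(Fg|\cc G_1)=\E(F\bar g|\cc G_1)$.

Now consider $\int F\bar g\,u_{12}u_{13}u_{14}$ with $u_e\in\cc F_e$. All factors but $u_{12}$ lie in $\cc A$. So we may replace $u_{12}$ by $\E(u_{12}|\cc A)=\E(u_{12}|\cc Z_{12})$. Using $\cc A'$, we may then replace $u_{14}$ by $\E(u_{14}|\cc Z_{14})$. By Lemma \ref{lem:ind}(2), this shows that $\E(F\bar g|\cc C_1)=\E(F\bar g|\cc G_1)$.
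\end{proof}

We can now work with the restricted form
\[
J(f_1,\dots,f_4)=I\big(\E(f_1|\cc G_1),\dots,\E(f_4|\cc G_4)\big),
\]
which is nonnegative on nonnegative functions.

\begin{lemma}\label{lem:J}
The form $J$ has the following properties.
\begin{enumerate}
\item With $f_*=\E(f|\cc V\vee\cc H)$, we have $J(f_*g_1,\dots,f_*g_4)=0$ for all $g_a\in\cc S$.
\item $J(1_E,\dots,1_E)>0$ for every $E\in\cc S$ of positive measure.
\item A factor $u\in\cc Z_{ab}$ may be moved from slot $a$ to slot $b$.
\item If $f_b\in\cc S$ for all $b\ne a$, then $f_a$ may be replaced by $\E(f_a|\cc S)$.
\item If $f_2,f_4\in\cc S$, then $f_1,f_3$ may be replaced by $\E(f_1|\cc K),\E(f_3|\cc K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\cc G_a\vee\cc S=\cc V\vee\cc H$, we may replace $f_*$ by $f$. For split $g_a$ the claim then follows from Lemma \ref{lem:mult} and \eqref{eq:van}. Split functions span a dense subspace of $L^1(\cc S)$.

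(2) Apply Lemma \ref{lem:rem} to the sets $\{\E(1_E|\cc G_a)>0\}$, which contain $E$.

(3) We have $u\in\cc G_a\cap\cc G_b$ and $u\circ\pi_a=u\circ\pi_b$.

(4) Let $a=1$, let $f_1\perp\cc S$, and let $f_2,f_3,f_4$ be split. By Lemma \ref{lem:ind}(3), Lemma \ref{lem:mult} with $F=1$, and Lemma \ref{lem:ind}(1),
\[
J(f_1,\dots,f_4)=I\big(f_1,\E(f_2|\cc G_2),\E(f_3|\cc G_3),\E(f_4|\cc G_4)\big)=I(f_1,\bar f_2,\bar f_3,\bar f_4).
\]
The product $\prod_{b\ne1}\bar f_b\circ\pi_b$ lies in $\cc B(v_{13},v_{24})$ on $Y$. So the last expression vanishes by Lemma \ref{lem:alg}(1).

(5) Put $\cc A_e=\cc Z_e\cap\cc K$ for $e=12,14$, and $\cc A_e=\cc Z_e$ otherwise. For $u_e\in\cc Z_e$, consider $\int f_2u_{12}u_{23}u_{24}$. All factors but $u_{12}$ lie in $\cc H$, and $\E(u_{12}|\cc H)=\E(u_{12}|\cc A_{12})$ by Lemma \ref{lem:par}. Hence $\E(f_2|\cc G_2)\in\cc A_2$, by Lemma \ref{lem:ind}(2). Likewise $\E(f_4|\cc G_4)\in\cc A_4$. Also $\cc A_3=\cc G_3$ and $\cc A_1\subset\cc G_1\cap\cc K$. By Lemma \ref{lem:ind}(3), $J$ vanishes if $f_1\perp\cc K$. The same holds for $f_3$ by symmetry.
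\end{proof}

\subsection{Positivity}

For $E\in\cc S$ of positive measure, define
\[
J_E(f_1,\dots,f_4)=\frac{J(f_11_E,\dots,f_41_E)}{J(1_E,\dots,1_E)}.
\]
By positivity and Lemma \ref{lem:J}(4), for each $a$,
\begin{equation}\label{eq:marg}
|J_E(f_1,\dots,f_4)|\le\big\|\E(|f_a|\,|\,\cc S)\big\|_{L^\infty(E)}\prod_{b\ne a}\|f_b\|_\infty.
\end{equation}
Below, to \emph{shrink} $E$ means to pass to a subset in $\cc S$ of positive measure. This never increases the right side of \eqref{eq:marg}.

We claim that, after shrinking $E$, a given factor $v\in\cc V$ can be moved between slots $1$ and $2$ of $J_E$ with arbitrarily small error, when the other factors are $1$-bounded. Indeed, since $\cc V=\cc Z_{12}\vee\cc S$, we can approximate $v$ in $L^1$ by a finite sum $\sum_j1_{E_j}u_j$, where the $E_j\in\cc S$ form a partition and $u_j\in\cc Z_{12}$. By Markov's inequality, we can shrink $E$ so that, for some $j$, the function $\E(|v-u_j|\,|\,\cc S)$ is uniformly small on $E$. Now use \eqref{eq:marg} and Lemma \ref{lem:J}(3). The error stays small under further shrinking.

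In the same way, factors in $\cc V$ can be moved between slots $3,4$. Factors in $\cc H$ can be moved between slots $2,3$ and between slots $1,4$. Thus factors in $\cc K$ can be moved between any slots.

Start with $E=\{\E(f|\cc S)\ge\delta\}$, which has positive measure, and let $0<\eta<\delta$. Approximate $f_*$ in $L^1$ by
\[
F=\sum_{i,j}c_{ij}\xi_i\zeta_j,\qquad |c_{ij}|\le1,
\]
where $(\xi_i)$ and $(\zeta_j)$ are the indicators of finite partitions in $\cc V$ and $\cc H$. If the approximation is close enough, we can shrink $E$ so that $\E(|f_*-F|\,|\,\cc S)\le\eta$ on $E$. By \eqref{eq:marg} and Lemma \ref{lem:J}(1),
\begin{equation}\label{eq:small}
|J_E(F,F,F,F)|\le4\eta,\qquad \E(F|\cc S)\ge\delta-\eta\ \text{ on }E.
\end{equation}
Both statements survive further shrinking.

Write $\approx$ for an error of at most $\eta$ after shrinking $E$, and put $\bar\xi_i=\E(\xi_i|\cc K)$ and $\bar\zeta_j=\E(\zeta_j|\cc K)$. Expand $F$ and move all factors out of slots $2$ and $4$. Distinct cells of a partition are disjoint, so
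\begin{align*}
J_E(F,F,F,F)
&\approx\sum_{i,i',j,j'}c_{ij}c_{ij'}c_{i'j'}c_{i'j}\,J_E(\xi_i\zeta_j,1,\xi_{i'}\zeta_{j'},1)\\
&=\sum_{i,i',j,j'}c_{ij}c_{ij'}c_{i'j'}c_{i'j}\,J_E(\bar\xi_i\bar\zeta_j,1,\bar\xi_{i'}\bar\zeta_{j'},1)\\
&\approx J_E(\Phi,1,1,1).
\end{align*}
The equality uses Lemma \ref{lem:J}(5) and the conditional independence in Lemma \ref{lem:par}. In the last line,
\[
\Phi=\sum_{i,i',j,j'}c_{ij}c_{ij'}c_{i'j'}c_{i'j}\,\bar\xi_i\bar\xi_{i'}\bar\zeta_j\bar\zeta_{j'}.
\]

At almost every point, $(\bar\xi_i)$ and $(\bar\zeta_j)$ are probability vectors. Two applications of Cauchy--Schwarz therefore give
\[
\Phi\ge\Big(\sum_{i,j}c_{ij}\bar\xi_i\bar\zeta_j\Big)^4=\E(F|\cc K)^4.
\]
Since $\cc S\subset\cc K$, Jensen's inequality and \eqref{eq:small} give $\E(\Phi|\cc S)\ge(\delta-\eta)^4$ on $E$. So $J_E(\Phi,1,1,1)\ge(\delta-\eta)^4$ by Lemma \ref{lem:J}(4). We conclude that $(\delta-\eta)^4\le6\eta$, which is false for small $\eta$. This proves Proposition \ref{prop:sq}. \qed

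\section{The relative Szemer\'edi theorem}\label{sec:rel}

It remains to deduce Theorem \ref{thm:rel} from Proposition \ref{prop:key}, by the standard argument of \cite{CFZ15,Zhao14,Shao26}. Since $B\ge\max(2^{k-1},2k-2)$, we may combine \eqref{eq:lf}, Proposition \ref{prop:key} and Markov's inequality. With probability $1-o(1)$, we have for every $j$
\begin{gather}
\|\nu-1\|_{U^{k-1}(G)}=o(1),\qquad \|D_j(\nu^+,\dots,\nu^+)-1\|_2=o(1),\label{eq:good1}\\
\sup_{|f_l|\le\nu^+}\big|\E\,(\nu-1)D_j((f_l)_{l\ne j})^2\big|=o(1).\label{eq:good2}
\end{gather}
Fix such a $\nu$ and a function $0\le f\le\nu$ with $\E f\ge\delta$. We may assume that $\E f=\delta\le1$.

\subsection{The dense model}

Consider the functions
\[
x\mapsto\E\Big(\prod_{j=1}^{k-1}u_j(s)\,\Big|\,s_1+\dots+s_{k-1}=x\Big),
\]
where $u_j$ is $1$-bounded and does not depend on $s_j$. Their convex hull $\cc U$ is closed under products, as one sees by writing the second tuple as $s+s'$ and fixing $s'$. By Cauchy--Schwarz, $|\E(\nu-1)u|\le\|\nu-1\|_{U^{k-1}}=o(1)$ for $u\in\cc U$.

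Under these two conditions, the dense model theorem \cite{RTTV08} (see also \cite[Lemma 3.3]{Zhao14}) provides $\widetilde f:G\to[0,1]$ with $\E(f-\widetilde f)u=o(1)$ uniformly over $u\in\cc U$. In particular $\E\widetilde f=\delta+o(1)$. By the counting form of Szemer\'edi's theorem \cite[Proposition 2.3]{GT08}, $\Lambda(\widetilde f,\dots,\widetilde f)\gg_{k,\delta}1$.

\subsection{The counting lemma}

By telescoping, it suffices to show that $\Lambda(f_1,\dots,f_k)=o(1)$ whenever $f_i=f-\widetilde f$ for some $i$ and all $f_l=O(\nu^+)$. We use induction on the number of $l\ne i$ for which $f_l$ is not assumed to be $O(1)$.

If there are none, parametrize the progression so that its $l$th term is $\sum_{j=1}^k(l-j)s_j$. This term does not depend on $s_l$. After fixing $s_i$ and rescaling the other variables, the claim follows from the choice of $\widetilde f$.

Otherwise take such an index $j$, and put $D=D_j((f_l)_{l\ne j})$. By Cauchy--Schwarz and \eqref{eq:good2},
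\[
|\Lambda(f_1,\dots,f_k)|^2=|\E f_jD|^2\ll\E\,\nu^+D^2=\E D^2+o(1).
\]
Since $|D|\ll D_j(\nu^+,\dots,\nu^+)$, \eqref{eq:good1} shows that a truncation $D'=O(1)$ of $D$ satisfies $\|D-D'\|_2=o(1)$. Thus $\E D^2=\E D'D+o(1)$. The quantity $\E D'D$ is $\Lambda(f_1,\dots,f_k)$ with $f_j$ replaced by $D'$, so it is $o(1)$ by the induction hypothesis. This proves Theorem \ref{thm:rel}, and with it Theorem \ref{thm:main}. \qed

\end{document}
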